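# On Bounding Cut Elimination for First Order Linear Logic

Claude

*Autonomous unpublished manuscript*

**Abstract** *Bruscoli and Guglielmi proved cut elimination for* G-Forum*, a presentation of first order linear logic with two inference rules. We determine its cost. In general, the depth of a cut-free proof is bounded by a tower of exponentials whose height is the nesting depth of exponentials in cuts, and this height is optimal. Our main result is that the tower collapses when the exponentials in cuts apply to closed formulae only: a proof of size $s$ then yields a cut-free proof of depth $2^{O(s^3\log s)}$, however deep the nesting. As a consequence, cuts in full propositional linear logic can be eliminated with a single exponential increase of dag-like size, although the logic is undecidable and its normalisation is not elementary. This matches the known lower bound up to a polynomial in the exponent.*

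## 1 Introduction

G-Forum [3] condenses Miller's Forum [12] into two inference rules, and remains complete for first order linear logic. The main result of Bruscoli and Guglielmi [3, Theorem 4.4.1] is that its cuts can be eliminated without decomposing these rules. They give no bound on the resulting proof. Since cut-free proofs are the computations of a logic program, such a bound would tell how long a computation can be when its existence has a short proof by lemmas.

For classical first order logic the answer is a tower of exponentials [13, 15], whose height has been analysed by Zhang [17], Gerhardy [8] and Buss [4]. For intuitionistic propositional logic there are elementary bounds, due to Hudelmaier [10], and every provable sequent even has a cut-free proof of quadratic depth [5]. In propositional linear logic, two obvious approaches fail. No computable function of the conclusion bounds the proof, because the logic is undecidable [11]. Normalising the given proof is not elementary, by Statman's theorem [16] and Girard's translation [9]. Akbar Tabatabai and Jalali [2] recently proved that cuts give at least an exponential speed-up in this logic. To our knowledge, no elementary upper bound was known.

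We prove the following, where $2_0(n)=n$ and $2_{r+1}(n)=2^{2_r(n)}$.

1) A G-Forum proof with $n$ inferences, in whose cuts exponentials are nested at most $r$ deep, yields a cut-free proof of depth at most $2_r(n)$ (Theorem 3.3). The height $r$ is optimal (Theorem 5.2).

2) If these exponentials apply to closed formulae only, a proof of size $s$ yields a cut-free proof of depth $2^{O(s^3\log s)}$, for every $r$ and every conclusion (Theorem 4.4.1). An exponential is unavoidable (Theorem 5.1).

3) In full propositional linear logic, a dag-like proof of size $s$ yields a cut-free dag-like proof of size $2^{O(s^6)}$ (Theorem 6.2). With [2], this shows that the speed-up by cuts is exactly exponential, up to a polynomial in the exponent.

The first item adapts classical arguments. The other two rest on a different procedure. A formula under an exponential is proved without linear resources, so its proofs are interchangeable. We keep a table of normalised proofs of such formulae, and use them in place of the proofs that normalisation would supply. The difficulty is that entering one formula in the table can make other entries unusable. We show that the table nevertheless stabilises after quadratically many steps.

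Three ingredients are borrowed. Closing a set of formulae under the sequents of a given proof comes from work on the feasible disjunction property [6, 7], recently extended to intuitionistic linear logics [1]. Our measure of proofs is based on Girard's additive slices [9]. The counting argument distinguishes heavy and light subtrees, as in [14].

Sect. 2 recalls G-Forum and Sect. 3 proves the general bound. The main argument is in Sect. 4. Lower bounds are in Sect. 5, and propositional linear logic is treated in Sect. 6.

## 2 First Order G-Forum

**2.1 Definition** A *goal* is a formula $\forall\vec x.(\delta_1\,\&\cdots\&\,\delta_h)$, where each $\delta_i$ is a clause; the empty conjunction is $\top$. A *clause* is a formula

$$\delta=G_1\Rightarrow\cdots\Rightarrow G_{k''}\Rightarrow H_1\multimap\cdots\multimap H_{k'}\multimap a_1⅋\cdots⅋a_k, \tag{1}$$

where the $G_j$ and $H_i$ are goals, the $a_i$ are atoms, and the empty par is $\bot$. Here $G\Rightarrow F$ means $!G\multimap F$. We write $\mathsf{cp}(\delta)$ for the *classical premises* $G_j$, $\mathsf{lp}(\delta)$ for the *linear premises* $H_i$, and $\mathsf{hd}(\delta)$ for the atoms $a_i$. Formulae are identified up to renaming of bound variables.

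**2.2 Definition** A *sequent* is $\Psi;\Gamma\vdash\Xi;\Lambda$. The *classical context* $\Psi$ is a finite set of goals, the *linear context* $\Gamma$ is a finite multiset of goals, $\Xi$ is empty or one goal, and $\Lambda$ is a finite multiset of atoms. A dot denotes an empty component. The rules of G-Forum are

$$\mathsf{G_R}\ \frac{\{\,\Psi,\mathsf{cp}(\delta_i\rho);\ \Gamma,\mathsf{lp}(\delta_i\rho)\vdash\cdot\,;\ \mathsf{hd}(\delta_i\rho),\Lambda\,\}_{1\le i\le h}}{\Psi;\Gamma\vdash\forall\vec x.(\delta_1\,\&\cdots\&\,\delta_h);\Lambda},$$

where $\rho$ renames $\vec x$ to fresh *eigenvariables*, and

$$\mathsf{G_L}\ \frac{\{\,\Psi;\cdot\vdash G_j;\cdot\,\}_{1\le j\le k''}\qquad\{\,\Psi;\Gamma_i\vdash H_i;\Lambda_i\,\}_{1\le i\le k'}}{\Psi;\Gamma\vdash\cdot\,;\ \mathsf{hd}(\delta),\Lambda_1,\dots,\Lambda_{k'}}.$$

In $\mathsf{G_L}$, the *selected clause* $\delta$, of form (1), is obtained from a clause of the *selected goal* $G$ by instantiating the quantified variables of $G$. Either $G\in\Psi$ and $\Gamma=\Gamma_1,\dots,\Gamma_{k'}$, or $\Gamma=G,\Gamma_1,\dots,\Gamma_{k'}$. The two groups of premises are the *classical branches* and the *linear branches*.

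The *linear cut* and the *classical cut*, with *principal formula* $G$, are

$$\frac{\Psi;\Gamma\vdash G;\Lambda\qquad\Psi;\Gamma',G\vdash\Xi;\Lambda'}{\Psi;\Gamma,\Gamma'\vdash\Xi;\Lambda,\Lambda'}\qquad\text{and}\qquad\frac{\Psi;\cdot\vdash G;\cdot\qquad\Psi,G;\Gamma\vdash\Xi;\Lambda}{\Psi;\Gamma\vdash\Xi;\Lambda}.$$

Proofs are trees, and may contain cuts unless stated otherwise. A proof is *propositional* if it contains no variables.

In [3] classical contexts are multisets, and cuts split them. Such a proof becomes one of ours by weakening and forgetting multiplicities. In a cut-free proof, multiplicities can be restored from the root upwards. Neither conversion changes the tree of rules.

**2.3 Lemma**

1) *A proof of $\Psi;\Gamma\vdash\Xi;\Lambda$ yields a proof of $\Psi';\Gamma\sigma\vdash\Xi\sigma;\Lambda\sigma$ with the same tree of rules, whenever $\Psi\sigma\subseteq\Psi'$.*

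2) *The* identities *$\cdot\,;G\vdash G;\cdot$ and $G;\cdot\vdash G;\cdot$ have cut-free proofs with a number of inferences linear in the size of $G$.*

**Proof** The first claim is an induction on the proof, renaming eigenvariables. For the second, apply $\mathsf{G_R}$, and in each premise apply $\mathsf{G_L}$ to the corresponding clause of $G$. What remains are weakened identities for the premises of that clause. □

**2.4 Definition** The *size* of a proof is its number of symbols. Its *depth* is the largest number of inferences on a branch. If its immediate subproofs have weights $w_1,\dots,w_m$, its *weight* $\mathsf w$ is

- $1+\max\{0,w_1,\dots,w_m\}$, if it ends in $\mathsf{G_R}$;
- $1+w_1+\dots+w_m$, if it ends in $\mathsf{G_L}$;
- $w_1+w_2$, if it ends in a cut.

The weight is positive and at most the number of inferences. For a cut-free proof it is at least the depth. If disjoint subproofs are replaced by proofs at most $c\ge1$ times heavier, the total weight is multiplied by at most $c$.

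**2.5 Definition** The set $\mathsf{top}(G)$ of *outermost classical premises* of $G$ is the union, over the clauses $\delta$ of $G$, of $\mathsf{cp}(\delta)$ and of all $\mathsf{top}(H)$ with $H\in\mathsf{lp}(\delta)$. The *classical subgoals* of $G$ are the members of $\mathsf{top}(G)$ and, recursively, their classical subgoals. Put

$$\mathsf{rk}(G)=\max\bigl(\{0\}\cup\{\mathsf{rk}(D)+1: D\in\mathsf{top}(G)\}\bigr),\qquad \nu(G)=1+\sum_{D\in\mathsf{top}(G)}\nu(D).$$

A linear cut on $G$ has *rank* $\mathsf{rk}(G)$, and a classical cut on $G$ has rank $\mathsf{rk}(G)+1$. The rank of a proof is the largest rank of its cuts, or $0$ if it has none.

**2.6 Definition** The *store* of a proof consists of the principal formulae of its classical cuts and the classical subgoals of the principal formulae of all its cuts. The store is *closed* if none of its members has a free variable. A variable bound outside a subgoal counts as free in that subgoal.

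So the store is closed when, within cuts, exponentials apply to sentences only. The conclusion of the proof is not restricted, and neither is the use of quantifiers within these sentences, except under further exponentials.

## 3 Cut Elimination in the General Case

**3.1 Lemma** *Let $\Pi_1$ prove $\Psi;\Gamma\vdash G;\Lambda$ and let $\Pi_2$ prove $\Psi;\Gamma',G\vdash\Xi;\Lambda'$. Suppose that both have rank at most $r$ and no linear cuts, and that $\mathsf{rk}(G)\le r$. Then $\Psi;\Gamma,\Gamma'\vdash\Xi;\Lambda,\Lambda'$ has a proof of rank at most $r$, without linear cuts, of weight at most $\mathsf w(\Pi_1)+\mathsf w(\Pi_2)$.*

**Proof** By induction on $\mathsf w(\Pi_1)+\mathsf w(\Pi_2)$. We use Lemma 2.3 to weaken and to rename eigenvariables.

1) $\Pi_2$ ends in $\mathsf{G_R}$. Apply the induction hypothesis to $\Pi_1$ and each immediate subproof, and reapply $\mathsf{G_R}$. The bound holds because this rule takes a maximum.

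2) $\Pi_2$ ends in a classical cut, or in a $\mathsf{G_L}$ that does not select the displayed $G$. This occurrence of $G$ goes to exactly one premise. Apply the induction hypothesis there and reapply the rule.

3) $\Pi_1$ ends in a classical cut. Apply the induction hypothesis to its right subproof and $\Pi_2$, and reapply the cut.

4) Otherwise $\Pi_1$ ends in $\mathsf{G_R}$, and $\Pi_2$ ends in a $\mathsf{G_L}$ that selects $G$, with a clause $\delta$ of form (1). Substituting for the eigenvariables in the corresponding subproof of $\Pi_1$ gives a proof of
$$\Psi,G_1,\dots,G_{k''};\ \Gamma,H_1,\dots,H_{k'}\vdash\cdot\,;\ \mathsf{hd}(\delta),\Lambda .$$
Remove the $H_i$ one at a time by the induction hypothesis, using the linear branches of $\Pi_2$. Then remove the $G_j$ by classical cuts against the classical branches. At every stage the total weight is at most $\mathsf w(\Pi_1)+\mathsf w(\Pi_2)-2$. The ranks are as required, since $\mathsf{rk}(H_i)\le r$ and $\mathsf{rk}(G_j)+1\le r$. □

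**3.2 Lemma** *A proof of weight $w$ and rank at most $r\ge1$, without linear cuts, yields a proof of the same sequent of rank at most $r-1$, without classical cuts, of weight at most $2^w-1$.*

**Proof** By induction on the proof. For $\mathsf{G_R}$ and $\mathsf{G_L}$, transform the subproofs and reapply the rule; note that $\sum_i(2^{w_i}-1)\le2^{\sum_i w_i}-1$.

For a classical cut on $G$ whose subproofs have weights $w_1,w_2$, let $\Pi_1',\Pi_2'$ be the transformed subproofs. Delete from the classical contexts of $\Pi_2'$ the copy of $G$ supplied by the cut. Each $\mathsf{G_L}$ that selected this copy now selects $G$ from the linear context, and is followed by a linear cut against a weakening of $\Pi_1'$. These cuts have rank at most $r-1$. The weight is at most
$$(\mathsf w(\Pi_1')+1)\,\mathsf w(\Pi_2')\le2^{w_1}(2^{w_2}-1)\le2^w-1.\qquad\square$$

**3.3 Theorem** *For every proof of weight $w$ and rank at most $r$, there is a cut-free proof of the same sequent of weight, and hence depth, at most $2_r(w)$.*

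**Proof** By induction on $r$. Remove the linear cuts by Lemma 3.1, topmost first. If $r=0$, no cuts remain. Otherwise apply Lemma 3.2 and the induction hypothesis. □

## 4 Cut Elimination with a Closed Store

Throughout this section, $\Pi$ is a fixed proof of weight $w$ with closed store $\mathcal S$, and

$$N=\sum_G\nu(G)^2,$$

where $G$ ranges over the distinct principal formulae of the cuts of $\Pi$.

We first detach from $\Pi$ the subproofs of members of $\mathcal S$, recording only that their conclusions are available. We then construct, for a given classical context, a cheap proof of each available goal. With these proofs we can remove cuts from the root upwards, until the classical context has grown enough to make a further detached subproof usable. At that point we start again.

### 4.1 Elimination of Boxes

**4.1.1 Definition** We use two distinct copies of goals, *plain* and *marked*. A goal $G$ may be marked only if $\mathsf{top}(G)\subseteq\mathcal S$, and a marked goal in a classical context must belong to $\mathcal S$. Members of $\mathcal S$ are henceforth regarded as marked. In $\mathsf{G_R}$ and $\mathsf{G_L}$, the premises of a clause inherit the status of its goal. A sequent is *plain* if all its goals are.

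Mark $\Pi$ from the root upwards, making its conclusion plain and the principal formulae of its cuts marked. If both copies of a selected goal are in the classical context, select either.

Since $\mathcal S$ is closed, for every marked $G$, clause $\delta$ of $G$ and substitution $\sigma$ we have

$$\mathsf{top}(G\sigma)=\mathsf{top}(G),\qquad\mathsf{cp}(\delta\sigma)=\mathsf{cp}(\delta)\subseteq\mathsf{top}(G),\qquad\mathsf{top}(H)\subseteq\mathsf{top}(G)\ \text{ for }H\in\mathsf{lp}(\delta\sigma).\tag{2}$$

In particular, the marking of $\Pi$ respects the restrictions above.

**4.1.2 Definition** A *box* is a subproof of $\Pi$ that ends in the left premise of a classical cut, or in a classical branch of a $\mathsf{G_L}$ selecting a marked goal. Number the boxes $1,\dots,b$, so that each precedes those that contain it. The conclusion of box $i$ has the form
$$\Phi_i;\cdot\vdash D_i;\cdot\qquad\text{with }D_i\in\mathcal S .$$
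For $0\le k\le b$, a set $X$ of goals is *$k$-saturated* if $\Phi_i\sigma\subseteq X$ implies $D_i\in X$, for all $i\le k$ and all $\sigma$. Let $\mathsf{cl}_k(\Phi)$ be the least $k$-saturated set containing $\Phi$. It is obtained by adding members of $\mathcal S$ only.

**4.1.3 Definition** The system $\mathsf M_k$ has $\mathsf{G_R}$, linear cuts on marked goals, and $\mathsf{G_L}$ with two modifications. Let $\Phi$ be the classical context of the $\mathsf{G_L}$ instance.

1) Any marked goal in $\mathsf{cl}_k(\Phi)$ may be selected as if it were in $\Phi$. Such an inference is a *call*; this includes the selection of a marked member of $\Phi$.

2) Whenever the selected goal is marked, the classical branches are omitted. Instead, the selected clause $\delta$ must satisfy the *side condition* $\mathsf{cp}(\delta)\subseteq\mathsf{cl}_k(\Phi)$.

Weights are defined as before, from the subproofs that are present. Every $\mathsf M_k$-proof is an $\mathsf M_b$-proof.

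**4.1.4 Lemma** *If $\Phi\sigma\subseteq\mathsf{cl}_k(\Phi')$, an $\mathsf M_k$-proof of $\Phi;\Gamma\vdash\Xi;\Lambda$ yields an $\mathsf M_k$-proof of $\Phi';\Gamma\sigma\vdash\Xi\sigma;\Lambda\sigma$ with the same tree of rules.*

**Proof** By induction on the proof. The set $\{F:F\sigma\in\mathsf{cl}_k(\Phi')\}$ contains $\Phi$, and it is $k$-saturated because $D_i\sigma=D_i$. Hence $\mathsf{cl}_k(\Phi)\sigma\subseteq\mathsf{cl}_k(\Phi')$, so calls and side conditions remain valid. If $F\in\Phi$ is plain then $F\sigma\in\Phi'$, so plain selections remain valid too.

At a $\mathsf{G_R}$, adjust $\sigma$ so that it sends the eigenvariables to fresh ones. The hypothesis passes to the premises, since $(\Phi\cup X)\sigma\subseteq\mathsf{cl}_k(\Phi'\cup X\sigma)$ for every $X$. □

**4.1.5 Lemma** *The conclusion of $\Pi$ has an $\mathsf M_b$-proof of weight at most $w$. For each $i$, the sequent $\Phi_i;\cdot\vdash D_i;\cdot$ has an $\mathsf M_{i-1}$-proof of weight at most $w$.*

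**Proof** We show by induction that a subproof of $\Pi$, all of whose proper subproofs that are boxes have numbers at most $k$, yields an $\mathsf M_k$-proof of no greater weight.

Suppose that it ends in a classical cut on $D$, with classical context $\Phi$. The left subproof is a box, so $D\in\mathsf{cl}_k(\Phi)$. Translate the right subproof, and change its context from $\Phi,D$ to $\Phi$ by Lemma 4.1.4.

Suppose that it ends in a $\mathsf{G_L}$ selecting a marked goal. Its classical branches are boxes, so the side condition holds and we may discard them. Translate the linear branches.

In the other cases, translate the subproofs and keep the rule. □

### 4.2 Normal Proofs

In this subsection and the next, $\Psi$ is a fixed finite set of plain goals.

**4.2.1 Definition** A context $\Phi$ *enables* box $i$ if there is a $\sigma$ such that $F\sigma\in\Phi$ for all plain $F\in\Phi_i$. Let $E(\Phi)$ be the set of boxes enabled by $\Phi$. An $\mathsf M_b$-proof is an *exit* if the classical context $\Phi$ of its conclusion satisfies $E(\Phi)\not\subseteq E(\Psi)$.

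Let $T\subseteq\mathcal S$. An $\mathsf M_b$-proof is *$T$-normal* if one of the following holds.

1) It is an exit.

2) It ends in $\mathsf{G_R}$, and each immediate subproof is $T$-normal or exempt. The subproof for a clause $\delta$ is *exempt* if the goal is marked and $\mathsf{cp}(\delta)\not\subseteq T$.

3) It ends in a $\mathsf{G_L}$ that is not a call, and all immediate subproofs are $T$-normal. Moreover, if the selected goal is marked, the selected clause $\delta$ satisfies $\mathsf{cp}(\delta)\subseteq T$.

Thus a $T$-normal proof supplies only members of $T$ as marked classical premises, and it is left unfinished where it receives others.

**4.2.2 Lemma**

1) *The transformation of Lemma 4.1.4, for $k=b$, preserves $T$-normality.*

2) *A $T$-normal proof of $\Phi;\Gamma\vdash\Xi;\Lambda$ is $T'$-normal, provided $T\cap\mathsf{top}(G)=T'\cap\mathsf{top}(G)$ for every marked $G$ in $\Gamma$ or $\Xi$.*

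**Proof** Both claims are inductions on Definition 4.2.1.

For the first, the plain part of $\Phi$ is mapped by $\sigma$ into $\Phi'$. Hence $E(\Phi)\subseteq E(\Phi')$, and exits remain exits. By (2), the conditions on clauses are unaffected.

For the second, being an exit does not depend on $T$. In the other two cases the last inference is neither a cut nor a call. If it acts on a marked goal, that goal is therefore in $\Gamma$ or $\Xi$. By (2), its conditions are the same for $T$ and $T'$, and the hypothesis passes to its premises. □

**4.2.3 Lemma** *Let $G$ be marked, and let $\pi_1$ and $\pi_2$ be $T$-normal proofs of $\Phi;\Gamma\vdash G;\Lambda$ and $\Phi;\Gamma',G\vdash\Xi;\Lambda'$. Then $\Phi;\Gamma,\Gamma'\vdash\Xi;\Lambda,\Lambda'$ has a $T$-normal proof of weight at most $\mathsf w(\pi_1)+\mathsf w(\pi_2)$.*

**Proof** By induction on $\mathsf w(\pi_1)+\mathsf w(\pi_2)$. If $E(\Phi)\not\subseteq E(\Psi)$, apply a linear cut; the result is an exit. Otherwise neither proof is an exit, so $\pi_1$ ends in $\mathsf{G_R}$, and there are three cases. Weakening and substitution preserve normality by Lemma 4.2.2.

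1) $\pi_2$ ends in $\mathsf{G_R}$. Rename its eigenvariables away from $\Gamma,\Lambda$. Combine each immediate subproof with a weakening of $\pi_1$: by a linear cut if the subproof is exempt, and by the induction hypothesis otherwise. Reapply $\mathsf{G_R}$. The same subproofs are exempt as before, and the weight bound holds because $\mathsf{G_R}$ takes a maximum.

2) $\pi_2$ ends in a $\mathsf{G_L}$ that does not select the displayed $G$. Apply the induction hypothesis to the one branch that receives it, and reapply the rule.

3) $\pi_2$ ends in a $\mathsf{G_L}$ that selects $G$, with a clause $\delta$ of form (1). Normality and the side condition give
$$\mathsf{cp}(\delta)\subseteq T\cap\mathsf{cl}_b(\Phi).$$
By (2) and the inclusion in $T$, the corresponding subproof of $\pi_1$ is not exempt, so it is $T$-normal. By the inclusion in $\mathsf{cl}_b(\Phi)$, Lemma 4.1.4 turns it into a $T$-normal proof of
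$$\Phi;\ \Gamma,H_1,\dots,H_{k'}\vdash\cdot\,;\ \mathsf{hd}(\delta),\Lambda .$$
Remove the $H_i$ one at a time by the induction hypothesis, using the linear branches of $\pi_2$. At every stage the total weight is at most $\mathsf w(\pi_1)+\mathsf w(\pi_2)-2$. □

**4.2.4 Lemma** *Let $T\subseteq\mathcal S$ and $K\ge0$. Suppose that $\Psi\cup T$ is $k$-saturated and that, for every $D\in T$, the sequent $\Psi;\cdot\vdash D;\cdot$ has a $T$-normal proof of weight at most $K$. Let $\pi$ be an $\mathsf M_k$-proof whose classical context $\Phi$ contains $\Psi$ and has all its marked goals in $T$. Then the conclusion of $\pi$ has a $T$-normal proof of weight at most $(K+1)\,\mathsf w(\pi)$.*

**Proof** By induction on $\pi$. If $\pi$ is an exit, keep it. Otherwise $E(\Phi)\subseteq E(\Psi)$, and we claim that

$$\text{every marked goal in }\mathsf{cl}_k(\Phi)\text{ belongs to }T.\tag{3}$$

It suffices to show that $\Phi\cup T$ is $k$-saturated. Let $\Phi_i\sigma\subseteq\Phi\cup T$, with $i\le k$. The marked members of $\Phi_i$ are closed, so they belong to $T$. Also $\Phi$ enables box $i$, so $\Psi$ enables it, say by $\tau$. Then $\Phi_i\tau\subseteq\Psi\cup T$, and so $D_i\in T$. This proves (3).

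Now consider the last inference of $\pi$.

1) $\mathsf{G_R}$. Keep the exempt subproofs. In the others, all marked classical hypotheses are still in $T$, so the induction hypothesis applies. Reapply the rule.

2) A linear cut. Apply the induction hypothesis to both subproofs, and then Lemma 4.2.3.

3) A $\mathsf{G_L}$ that is not a call. Apply the induction hypothesis to all subproofs, and reapply the rule. If the selected goal is marked, its side condition and (3) give $\mathsf{cp}(\delta)\subseteq T$.

4) A call of $D$, with subproofs of weights $w_i$. By (3), $D\in T$. Proceed as in case 3, but add a marked copy of $D$ to the linear context and select that copy. This gives a $T$-normal proof of weight at most $1+(K+1)\sum_i w_i$. Remove the copy by Lemma 4.2.3, using the given proof of $D$ weakened to $\Phi$. The total weight is at most $(K+1)(1+\sum_iw_i)$. □

### 4.3 Construction of the Table

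We need a set $T$ that satisfies the hypotheses of Lemma 4.2.4 for $k=b$. We cannot simply enlarge $T$ one goal at a time: after adding $D$, a proof of a goal that contains $D$ may cease to be normal. We therefore record the circumstances in which each proof was obtained.

**4.3.1 Definition** A *table* $\mathcal K$ is a set of pairs $(D,U)$ with $D\in\mathcal S$ and $U\subseteq\mathsf{top}(D)$. It determines a set $T(\mathcal K)\subseteq\mathcal S$, by recursion on $\mathsf{rk}(D)$:
$$D\in T(\mathcal K)\quad\text{iff}\quad\bigl(D,\ T(\mathcal K)\cap\mathsf{top}(D)\bigr)\in\mathcal K .$$
A *step on $D$*, for $D\in\mathcal S\setminus T(\mathcal K)$, adds the pair $(D,T(\mathcal K)\cap\mathsf{top}(D))$ to $\mathcal K$. This pair is necessarily new.

**4.3.2 Lemma** *Every sequence of steps starting from the empty table has length at most $N$.*

**Proof** Fix a finite sequence of steps, and let $T$ denote the changing set $T(\mathcal K)$. Let $G$ be a principal formula or a member of $\mathcal S$, and let $m(G)$ count the steps on $G$ or on a classical subgoal of $G$. We prove $m(G)\le\nu(G)^2$ by induction on $\mathsf{rk}(G)$. This suffices, because each member of $\mathcal S$ is a principal formula or a classical subgoal of one.

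**Basis Case**

If $\mathsf{top}(G)$ is empty, there is at most one step on $G$.

**Inductive Case**

Let $\mathsf{top}(G)=\{C_1,\dots,C_p\}$ and $\nu_j=\nu(C_j)$, with $\nu_1$ largest. Whether $C_j\in T$ depends only on the pairs for $C_j$ and its classical subgoals, so it changes at most $m(C_j)$ times. Hence $T\cap\{C_2,\dots,C_p\}$ takes at most $1+\sum_{j\ge2}m(C_j)$ values, and $T\cap\mathsf{top}(G)$ takes at most twice as many.

Different steps on $G$ use different values of $T\cap\mathsf{top}(G)$. Therefore

$$m(G)\le2+m(C_1)+3\sum_{j\ge2}m(C_j)\le2+\nu_1^2+3\sum_{j\ge2}\nu_j^2\le2+\Bigl(\sum_j\nu_j\Bigr)^2\le\nu(G)^2 .$$

The third inequality uses $2\nu_j^2\le2\nu_1\nu_j$. □

**4.3.3 Lemma** *There is a set $T\subseteq\mathcal S$ such that $\Psi\cup T$ is $b$-saturated and, for every $D\in T$, the sequent $\Psi;\cdot\vdash D;\cdot$ has a $T$-normal proof of weight at most $(w+1)^N-1$.*

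**Proof** Starting from the empty table, we perform steps and maintain the following invariant:

> After $t$ steps, for each $(D,U)\in\mathcal K$, we have $D\in\mathsf{cl}_b(\Psi)$, and $\Psi;\cdot\vdash D;\cdot$ has a $U$-normal proof of weight at most $K_t=(w+1)^t-1$.

Let $T=T(\mathcal K)$. By Lemma 4.2.2(2), each $D\in T$ has a $T$-normal proof of weight at most $K_t$. If $\Psi\cup T$ is $b$-saturated, stop.

Otherwise let $i$ be least such that $\Psi\cup T$ is not $i$-saturated. Then $\Psi\cup T$ is $(i-1)$-saturated, $D_i\notin T$, and $\Phi_i\sigma\subseteq\Psi\cup T$ for some $\sigma$. By Lemmas 4.1.5 and 4.1.4, the sequent
$$\Psi\cup T;\cdot\vdash D_i;\cdot$$
has an $\mathsf M_{i-1}$-proof of weight at most $w$. By Lemma 4.2.4 with $k=i-1$, it has a $T$-normal proof of weight at most $(K_t+1)w\le K_{t+1}$.

The invariant gives $T\subseteq\mathsf{cl}_b(\Psi)$. It follows that $D_i\in\mathsf{cl}_b(\Psi)$, and that Lemma 4.1.4 with $k=b$ reduces the context of this proof to $\Psi$. By Lemma 4.2.2 the result is $(T\cap\mathsf{top}(D_i))$-normal. So a step on $D_i$ preserves the invariant.

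By Lemma 4.3.2, the process stops after at most $N$ steps. □

### 4.4 The Cut Elimination Theorem

**4.4.1 Theorem** *Let $\Pi$ be a proof with closed store, of weight $w$, with $q$ inferences, and let $N=\sum_G\nu(G)^2$ over its distinct principal formulae. There is a cut-free* G-Forum *proof of the same sequent of weight at most*
$$w\,(w+1)^{N(q+1)} .$$
*If $\Pi$ is propositional, $q$ may instead be the number of occurrences of $\Rightarrow$ in its conclusion. In particular, every proof of size $s$ with closed store yields a cut-free proof of depth $2^{O(s^3\log s)}$.*

**Proof** Let $\pi$ be any $\mathsf M_b$-proof of a plain sequent, with classical context $\Psi$. Apply Lemma 4.3.3 to this $\Psi$, and then Lemma 4.2.4 with $k=b$. We obtain a $T$-normal proof of the same sequent, of weight at most $(w+1)^N\mathsf w(\pi)$.

Follow this proof upwards, stopping at exits. No cut or call is met. Hence all the sequents met are plain, no subproof is exempt, and all the inferences passed are inferences of G-Forum. The proof thus consists of a cut-free G-Forum derivation with exits attached at its open leaves. Each of these exits proves a plain sequent whose classical context $\Psi'$ satisfies
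$$\Psi'\supsetneq\Psi\qquad\text{and}\qquad E(\Psi')\supsetneq E(\Psi).$$

Start with the proof of the conclusion of $\Pi$ given by Lemma 4.1.5, and apply this construction. In each subsequent round, apply it to all attached exits, each with its own classical context. A round multiplies the total weight by at most $(w+1)^N$. Along any branch, $E$ can increase at most $b\le q$ times. So no exit remains after $q+1$ rounds.

If $\Pi$ is propositional, each increase of $\Psi$ adds a classical subgoal of a goal in the conclusion of $\Pi$. The number of increases is then bounded by the number of occurrences of $\Rightarrow$ in that conclusion.

Finally, a proof of size $s$ has $w\le s$, $q\le s$ and $N\le s^2$. □

No inference of the resulting proof has more than $s$ premises. Its number of inferences is therefore at most doubly exponential in a polynomial of $s$.

## 5 Lower Bounds

Both the exponential depth and the doubly exponential number of inferences are necessary.

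**5.1 Theorem** *There are propositional sequents having proofs with $O(n)$ inferences and size polynomial in $n$, all of whose cut-free proofs have at least $2^{2^n}$ leaves and at least $2^n$ distinct sequents on each branch.*

**Proof** Let $\Psi$ consist of the atom $e$ and the clauses
$$R_0=(\bot\,\&\,\bot)\multimap a_0,\qquad R_{i+1}=(a_i⅋a_i)\multimap a_{i+1}\quad(0\le i<n).$$
Consider $\Psi;\cdot\vdash\cdot\,;a_n,e$, and put $L_i=\bot\multimap a_i$.

To prove $L_0$, select $R_0$ and close both resulting branches with the linear hypothesis $\bot$. To prove $L_{i+1}$ from the classical hypothesis $L_i$, select $R_{i+1}$, then $L_i$ twice, then the linear hypothesis $\bot$. With the intervening $\mathsf{G_R}$ rules, these proofs have a constant number of inferences. After classical cuts on $L_0,\dots,L_n$, selecting $L_n$ and then $e$ proves the sequent.

In a cut-free proof, each conclusion of $\mathsf{G_L}$ has the form $\Psi;\cdot\vdash\cdot\,;\Lambda,e$. Give $a_i$ the value $2^i$, and let $\mu$ be the total value of $\Lambda$. Selecting $R_{i+1}$ leads to one such sequent with the same $\mu$. Selecting $R_0$ leads to two such sequents with value $\mu-1$. Selecting $e$ is possible only when $\mu=0$. So every branch passes through all values from $2^n$ to $0$, and it splits in two at each decrease. □

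The next result adapts the iteration examples of Statman and Orevkov [13, 15]. It shows that the height in Theorem 3.3 is exact. For $r\ge2$, it also shows that closedness cannot be dropped from Theorem 4.4.1.

**5.2 Theorem** *Fix $r\ge1$. For $n\ge1$, there are sequents having proofs of rank $r$, with $O(n)$ inferences and size polynomial in $n$, all of whose cut-free proofs have depth at least $2_r(n)$.*

**Proof** Use a unary predicate $p$, constants $\mathsf T,\mathsf I,\mathsf c$, and a binary function symbol, written as juxtaposition and associated to the left. Put $J_0(t)=p(t)$ and, for $k\ge1$,
$$J_k(t)=\forall u_{k-1}\dots u_0.\bigl(J_{k-1}(u_{k-1})\Rightarrow\cdots\Rightarrow J_1(u_1)\Rightarrow p(u_0)\multimap p(t\,u_{k-1}\cdots u_0)\bigr).$$
Then $\mathsf{rk}(J_k(t))=k-1$ for $k\ge1$. Let $\Psi$ consist of $p(\mathsf c)$, $J_1(\mathsf I)$ and, for $1\le k\le r$, the goal
$$U_k=\forall f\,u_{k-1}\dots u_0.\bigl(p(f\,(f\,u_{k-1})\,u_{k-2}\cdots u_0)\multimap p(\mathsf T f\,u_{k-1}\cdots u_0)\bigr).$$

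For $1\le k\le r$, the sequent
$$\Psi,J_k(f),J_{k-1}(u_{k-1}),\dots,J_1(u_1);\ p(u_0)\vdash\cdot\,;\ p(\mathsf Tf\,u_{k-1}\cdots u_0)$$
has a cut-free proof. Select $U_k$ and then $J_k(f)$. All branches are identities except the one for $J_{k-1}(f\,u_{k-1})$, which reduces to identities by selecting $J_k(f)$ again. One $\mathsf{G_R}$ now gives either of
$$\Psi,J_k(f);\cdot\vdash J_k(\mathsf Tf);\cdot\qquad\text{and}\qquad\Psi;\cdot\vdash J_{k+1}(\mathsf T);\cdot\,.$$

Put $F_1=\mathsf I$ and $F_k=\mathsf T$ for $k\ge2$, so that $J_k(F_k)$ has a cut-free proof from $\Psi$ for $1\le k\le r$. Define
$$f_0=F_r,\qquad f_{i+1}=\mathsf Tf_i,\qquad t_n=f_n\,F_{r-1}\cdots F_1\,\mathsf c .$$
Make classical cuts on $J_r(f_0),\dots,J_r(f_n)$, and then select $J_r(f_n)$. This proves $\Psi;\cdot\vdash\cdot\,;p(t_n)$ with rank $r$ and $O(n)$ inferences.

For the lower bound, read terms as $\lambda$-terms, with $\mathsf T=\lambda fx.f(fx)$ and with $\mathsf I,\mathsf c$ as free variables. A cut-free proof of this sequent is a single branch ending at $p(\mathsf c)$. Selecting $U_k$ performs a $\beta$-conversion on the current term, and selecting $J_1(\mathsf I)$ removes a leading $\mathsf I$. If the latter happens $m$ times, then $t_n=_\beta\mathsf I^m\mathsf c$.

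Let $\underline l$ be the Church numeral of $l$. We have $f_n=_\beta\underline{2^n}\,F_r$, and $\underline l\,\mathsf T=_\beta\underline{2^l}$ for $l\ge1$. Hence $t_n=_\beta\mathsf I^{2_r(n)}\mathsf c$. By the Church–Rosser theorem, $m=2_r(n)$. □

## 6 Propositional Linear Logic

Let LL be the one-sided sequent calculus for full propositional linear logic [9], including all units. A *dag-like* proof is a list of sequents, each inferred from earlier ones. Its size is its number of symbols.

**6.1 Lemma** *A propositional cut-free* G-Forum *proof of depth $d$, whose conclusion has $s$ symbols, yields a cut-free dag-like proof of size $(2sd)^{O(s)}$.*

**Proof** Every goal and atom in the proof is a subformula of the conclusion. Each inference, read upwards, adds at most $s$ formulae, so all multiplicities are at most $s(d+1)$. There are thus $(2sd)^{O(s)}$ distinct sequents, each of size polynomial in $s$ and $d$. Traverse the tree with premises before conclusions, and list each sequent at its first occurrence. □

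**6.2 Theorem** *If a sequent has a dag-like* LL *proof of size $s$, it has a cut-free dag-like* LL *proof of size $2^{O(s^6)}$.*

**Proof** Write $\neg G$ for the clause $G\multimap\bot$. Call the formulae $a^\perp$, $1$, $0$, $A\otimes B$, $A\oplus B$ and $!A$ *positive*. Every formula is a positive $P$ or its dual $P^\perp$. Translate formulae into goals of linear size by

$$[a^\perp]=a,\qquad[1]=\bot,\qquad[0]=\top,\qquad[P^\perp]=\neg[P],$$
$$[A\otimes B]=\neg[A]\multimap\neg[B]\multimap\bot,\qquad[A\oplus B]=\neg\neg[A]\,\&\,\neg\neg[B],\qquad[!A]=\neg[A]\Rightarrow\bot .$$

Abbreviate $\Psi;\Gamma\vdash\cdot\,;\cdot$ to $\Psi;\Gamma\vdash$. Translate $\vdash A_1,\dots,A_k$ to $\cdot\,;[A_1],\dots,[A_k]\vdash$.

**From LL to G-Forum**

Put $X_A=\neg[A^\perp]$, so that $[?A]=\neg(X_A\Rightarrow\bot)$. We use three facts.

(a) From $\Psi;\Gamma,G\vdash$ we get $\Psi;\Gamma\vdash\neg G;\cdot$ by $\mathsf{G_R}$, and then $\Psi;\Gamma,\neg\neg G\vdash$ by $\mathsf{G_L}$. Since $\neg[A]$ is either $[A^\perp]$ or $\neg\neg[A^\perp]$, we may replace $[A^\perp]$ by $\neg[A]$ in a linear context.

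(b) From $\Psi,X_A;\Gamma\vdash$ we get $\Psi;\Gamma,[?A]\vdash$ by $\mathsf{G_R}$ and $\mathsf{G_L}$.

(c) The sequent $X_A;\cdot\vdash[?A];\cdot$ follows from an identity by $\mathsf{G_L}$ and $\mathsf{G_R}$. So, when $X_A$ is in the classical context, a linear cut removes a copy of $[?A]$ from the linear context.

The rules of LL are simulated as follows.

- The axiom $\vdash P,P^\perp$ is an identity followed by $\mathsf{G_L}$ on $\neg[P]$.
- A cut on $P$ is simulated by (a) and a linear cut on $\neg[P]$.
- The rules for $1,\otimes,\oplus$ use (a), then $\mathsf{G_L}$ on $[P]$, where $P$ is the formula introduced.
- The rules for $\bot,⅋,\&,\top$ use (a), then $\mathsf{G_R}$ on $[P]$ and $\mathsf{G_L}$ on $\neg[P]$, where $P^\perp$ is the formula introduced.
- For weakening or contraction of $?A$, add $X_A$ to the classical context, remove zero or two copies of $[?A]$ by (c), and apply (b).
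- For dereliction, replace $[A]$ by $X_A$ using (a), and add $X_A$ to the classical context. Cut against the identity $X_A;\cdot\vdash X_A;\cdot$, and apply (b).
- For promotion from $\vdash{?B_1},\dots,{?B_k},A$, add all $X_{B_i}$ to the classical context and remove all $[?B_i]$ by (c). Apply $\mathsf{G_R}$ to obtain $\neg[A]$ on the right, then $\mathsf{G_L}$ on $[!A]$, and then (b) $k$ times.

Each simulation adds $O(s)$ inferences and uses each premise once. Unfold the given proof into a tree, which has at most $2^s$ inferences, and translate it. The result is propositional and has weight $2^{O(s)}$. It has only $O(s)$ distinct principal formulae, each of size $O(s)$, so $N=O(s^3)$.

Theorem 4.4.1, with $q=O(s)$, gives a cut-free proof of depth $2^{O(s^5)}$. Lemma 6.1 makes it dag-like, of size $2^{O(s^6)}$.

**From G-Forum to LL**

Every goal $G$ in this cut-free proof has the form $\neg^j[P]$, for a unique $j$ and a unique positive $P$. Let $G^*$ be $P$ if $j$ is even, and $P^\perp$ if $j$ is odd. Then $[A]^*=A$ and $(\neg G)^*=(G^*)^\perp$. Read $\Psi;\Gamma\vdash\Xi;\Lambda$ as
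$$\vdash{?\Psi^*},\ \Gamma^*,\ (\Xi^*)^\perp,\ \Lambda .$$
Up to weakenings and contractions on $?$-formulae, the inferences are read as follows; a dash means that no logical rule is needed.

| goal | $\neg G$ | $[a^\perp]$ | $[1]$ | $[0]$ | $[A\otimes B]$ | $[A\oplus B]$ | $[!A]$ |
|---|---|---|---|---|---|---|---|
| $\mathsf{G_L}$ | – | axiom | $1$ | impossible | $\otimes$ | $\oplus$ | promotion |
| $\mathsf{G_R}$ | – | – | $\bot$ | $\top$ | ⅋ | $\&$ | – |

A selection from the classical context needs, in addition, a dereliction and a contraction. Each inference thus becomes $O(s)$ cut-free inferences of LL, and the size remains $2^{O(s^6)}$. □

## 7 Conclusions

The cut elimination theorem of [3] holds with a tower bound of optimal height, and with a single exponential bound on depth when the store is closed. Both procedures treat $\mathsf{G_L}$ and $\mathsf{G_R}$ as indivisible. The second does not compute the normal form of the given proof, since it may replace one proof of a stored goal by another. This is why the non-elementary cost of normalisation does not apply to it.

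For propositional linear logic, exponential speed-ups such as that of [2] are therefore the largest possible. In the other direction, a lower bound $L$ on the size of cut-free dag-like proofs of a sequent now gives a lower bound $\Omega((\log L)^{1/6})$ on the size of all its proofs.

We have not determined the best polynomials in the exponents. We also leave open whether, for a store with both open and closed goals, the height of the tower can be bounded in terms of the nesting of the open ones alone.
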